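\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Torsion in quadratic pencils]{A quadratic bound for the torsion in quadratic pencils of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic zero, and let $J$ be the Jacobian of a non-constant hyperelliptic curve $y^2=F(x,t)$ of genus $g$ over $k(t)$, where $F$ has degree at most two in $t$. Such families are known to have torsion points of order quadratic in $g$, and torsion subgroups $(\Z/N\Z)^2$ for every $N$. We prove that both constructions are optimal: a torsion point of $J(k(t))$ has order $O(g^2)$, and $J(k(t))$ contains $(\Z/N\Z)^3$ only for bounded $N$. The constants are absolute and explicit. We also compute the odd part of the torsion subgroup from an integer matrix with at most seven columns.
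\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a hyperelliptic curve of genus $g\geq 2$ defined over $\Q$, and let $J$ be its Jacobian. Flynn \cite{flynn} asked how quickly the order of a rational torsion point can grow with the dimension. For hyperelliptic Jacobians, the known constructions give quadratic growth in $g$. In another direction, Gillibert and Levin \cite[Question 1.6]{survey} ask whether $J(\Q)$ can contain $(\Z/N\Z)^r$ for a given $N$ and arbitrarily large $r$, and they give examples with $r=2$ for every $N$. For both questions, the standard examples come in families whose equation is of degree at most two in the parameter. In this article we settle both questions for all families of this kind.

More precisely, let $k$ be a field of characteristic zero. A \emph{quadratic pencil} of genus $g\geq 2$ over $k$ is a polynomial
\[
F(x,t)=a(x)t^2+2b(x)t+c(x)\in k[x,t],\qquad \delta=b^2-ac\neq 0,
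\]
which is squarefree of degree $2g+1$ or $2g+2$ as a polynomial in $x$ over $k(t)$. The condition $\delta\neq 0$ only excludes the constant families $F=(\alpha t+\beta)^2f(x)$. We write $J$ for the Jacobian of $y^2=F(x,t)$ over $k(t)$, and we put $T(F)=J(k(t))_{\tors}$. A \emph{square member} of the pencil is a value $\tau\in\PP^1(\overline{k})$ for which $F(x,\tau)$ is a non-zero square in $\overline{k}[x]$, where $F(x,\infty)=a(x)$. In Definition \ref{def-matrix} we attach to $F$ an integer matrix $R(F)$, with one column for each square member and at most one row for each root of $\delta$.

\begin{example}
The pencil
\[
F=\big(x(x^2-1)t+x^2+1\big)^2+4xt
\]
has genus $2$, and its square members are $\infty$ and $0$. As a binary form of degree $12$, the discriminant $\delta=4x^6$ vanishes only at $0$ and $\infty$, and
\[
R(F)=\begin{pmatrix}-4&6\\ 6&4\end{pmatrix}.
\]
The determinant is $-52$, and the odd part of $T(F)$ over $\overline{\Q}$ is $\Z/13\Z$.
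\end{example}

The first theorem says that the torsion can always be read off in this way.

\begin{thm}\label{thm-matrix}
Let $F$ be a quadratic pencil over an algebraically closed field of characteristic zero, with $n$ square members. Then $n\leq 7$, and $R(F)$ has rank $n$. Let $G(F)$ be the torsion subgroup of the cokernel of $R(F)$. There is a homomorphism $G(F)\to T(F)$ whose kernel and cokernel are killed by $4$. In particular, the odd parts of $G(F)$ and $T(F)$ are isomorphic.
\end{thm}

The entries of $R(F)$ are $O(g)$, so Theorem \ref{thm-matrix} gives the bound $O(g^7)$ for the order of a torsion point. Our main theorem brings the exponent down to its true value.

\begin{thm}\label{thm-main}
Let $F$ be a quadratic pencil of genus $g$ over a field of characteristic zero.
\begin{enumerate}
\item The group $4T(F)$ has order at most $2^{42}(g+1)^2$. In particular, every point of $T(F)$ has order at most $2^{44}(g+1)^2$.
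\item If $T(F)$ contains $(\Z/N\Z)^3$, then $N<2^{38}$.
\item If $F$ has at most two square members, then the odd part of $T(F)$ has order at most $4(g+1)^2$.
\end{enumerate}
Moreover, over $\overline{\Q}$ there is a pencil of each genus $g\geq 2$, with two square members, that has a point of order $4g^2+1$. For each odd $N\geq 3$ there is a pencil with $(\Z/N\Z)^2\subseteq T(F)$.
\end{thm}

Thus the exponent of $g$ in (1), the rank in (2), and the constant $4$ in (3) are best possible. We have not tried to optimize the other constants.

Quadratic growth goes back to Flynn \cite{flynn} and Lepr\'evost \cite{lep1,lep2}, whose orders include $2g^2+2g+1$ and $2g(2g+1)$. Further sequences of quadratic size were found by Patterson, van der Poorten and Williams \cite{ppw}, and by Kuru and Sadek \cite{ks}. The curves $y^2=(x^N-1)(x^N-t^2)$, with $N$-torsion of rank two, are used by Gillibert and Levin \cite[Lemma 2.1]{survey} to recover Yamamoto's theorem \cite{yamamoto} on class groups of quadratic fields. These are all lower bounds, and we are not aware of an earlier upper bound that is polynomial in $g$.

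Several ingredients of the proof are familiar. Flynn and Lepr\'evost obtain torsion orders as determinants of relations among a few points, and Theorem \ref{thm-matrix} is in the spirit of Shioda's description of the Mordell--Weil group of a fibration \cite{shioda}. The bound $n\leq 7$ is a form of B\"uchi's problem over function fields, for which see Vojta \cite{vojta} and Pheidas and Vidaux \cite{pv}. We reprove it because we need a version that keeps track of the multiple roots of $\delta$. Our use of Wronskians follows Voloch \cite{voloch} and Brownawell and Masser \cite{bm}. The main new step is that the rows of $R(F)$ with bounded entries span a subspace of codimension at most two. It rests on an orthogonality relation between the columns.

Section \ref{sec-tables} tabulates the extremal examples and the numerical estimates. We define $R(F)$ in Section \ref{sec-prelim}, and in Section \ref{sec-lemmas} we compute its entries and relate it to the torsion. The remaining sections are organized by the number of square members. Section \ref{sec-two} treats $n\leq 2$, Section \ref{sec-number} shows that $n\leq 7$, and Section \ref{sec-many} treats $3\leq n\leq 7$.

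\begin{remark}
Since $k$ is arbitrary, Theorem \ref{thm-main} applies to a family with any number of parameters, provided that it is a quadratic pencil with respect to one of them. It does not cover families of higher degree in every parameter, nor special members of a pencil. For arbitrary hyperelliptic curves over $\Q$, the two questions above remain open.
\end{remark}

\section{Tables}\label{sec-tables}

Table \ref{tab-examples} lists three sequences of pencils with two square members. In the second one, $A,B\in\overline{\Q}[x]$ have degree $g-1$ and satisfy $(x-1)AB=x^{2g-1}-1$. In the third one, $N\geq 3$ is odd and $g=N-1$. The first sequence realizes one of Lepr\'evost's orders, and the third is that of Gillibert and Levin. The entries are verified in Section \ref{sec-two}.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.9}
\small
\begin{tabular}{|c|c|c|}
\hline
$F$ & $R(F)$ & Odd part of $T(F)$\\
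\hline
$\big(x(x^g-1)t+x^g+1\big)^2+4xt$ & $\left(\begin{smallmatrix}-2g&2g+2\\ 2g+2&2g\end{smallmatrix}\right)$ & $\Z/(2g^2+2g+1)\Z$\\
\hline
$(x-1)^2(xAt+B)^2+4x(x-1)t$ & $\left(\begin{smallmatrix}1-2g&2g+1\\ 2g+1&2g-1\end{smallmatrix}\right)$ & $\Z/(4g^2+1)\Z$\\
\hline
$(x^N-1)(x^N-t^2)$ & $\left(\begin{smallmatrix}-N&N\\ N&N\end{smallmatrix}\right)$ & $(\Z/N\Z)^2$\\
\hline
\end{tabular}
\medskip
\caption{Quadratic pencils over $\overline{\Q}$ with large torsion.}
\label{tab-examples}
\end{table}

Table \ref{tab-bounds} contains the constants $\beta_n$ that arise in Section \ref{sec-many}. What matters is that every entry in the last row is less than $3$.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $3$ & $4$ & $5$ & $6$ & $7$\\
\hline
$\beta_n$ & $195/248$ & $65/124$ & $65/148$ & $39/98$ & $65/256$\\
\hline
$1+(n-1)\beta_n$ & $319/124$ & $319/124$ & $102/37$ & $293/98$ & $323/128$\\
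\hline
\end{tabular}
\medskip
\caption{Constants for pencils with $n\geq 3$ square members.}
\label{tab-bounds}
\end{table}

\section{Preliminaries}\label{sec-prelim}

Enlarging $k$ can only enlarge $T(F)$, so from now on $k$ is algebraically closed. Put $M=g+1$. We regard $F$ as a form of bidegree $(2M,2)$ on $\PP^1\times\PP^1$, and $\delta$ as a binary form of degree $4M$. The constructions below commute with M\"obius transformations of $x$ and of $t$. In the proofs we may therefore assume that $x=\infty$ is not a root of $\delta$, and that $t=\infty$ is not a square member.

\begin{defn}
A point $\xi\in\PP^1(k)$ is \emph{split} if $F(\xi,t)$ is a non-zero square. A split point is a root of $\delta$, and we write $m_\xi=\ord_\xi\delta$. The set of split points is denoted by $\Sigma$.
\end{defn}

Let $L=k(x,t)(y)$, where $y^2=F$, and let $\iota$ be the involution $y\mapsto -y$. The field $L$ is the function field of two smooth projective curves: the curve $C$ of genus $g$ over $k(t)$, and a conic $Y$ over $k(x)$. Consider the valuations of $L$ that lie over irreducible curves in $\PP^1\times\PP^1$. We call such a valuation \emph{$x$-vertical} if it lies over a line $x=\xi$, \emph{$t$-vertical} if it lies over a line $t=\tau$, and \emph{mixed} otherwise. The closed points of $C$ are the $x$-vertical and the mixed valuations. Those of $Y$ are the $t$-vertical and the mixed valuations.

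The form $F$ vanishes to order at most one along each of these lines. Hence there are two valuations $Z_\xi^{\pm}$ over each split point $\xi$, there are two over each square member, and all other vertical valuations are fixed by $\iota$.

Let $\tau_1,\tau_2,\ldots$ be the square members, and choose forms $z_i$ of degree $M$ such that $F(x,\tau_i)=z_i^2$. The two points of $Y$ over $\tau_i$ are $P_i^\pm=(\tau_i,\pm z_i)$. The polar form $\Phi(t,t')=att'+b(t+t')+c$ satisfies
\begin{equation}\label{eq-polar}
\Phi(t,t')^2-F(x,t)F(x,t')=\delta\cdot(t-t')^2.
\end{equation}
For $i\neq j$, we define
\[
W_i=\frac{\Phi(t,\tau_i)-z_iy}{\Phi(t,\tau_i)+z_iy}\in L^\times,\qquad
\kappa_{ij}=\frac{\Phi(\tau_i,\tau_j)-z_iz_j}{\Phi(\tau_i,\tau_j)+z_iz_j}\in k(x)^\times.
\]
By \eqref{eq-polar}, the product of the numerator and the denominator of $W_i$ is $\delta\cdot(t-\tau_i)^2$. They define the tangent lines to $Y$ at $P_i^+$ and $P_i^-$, respectively. Thus
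\begin{equation}\label{eq-divY}
\dv_Y(W_i)=2(P_i^+-P_i^-),\qquad \iota(W_i)=W_i^{-1}.
\end{equation}

\begin{defn}\label{def-matrix}
The \emph{relation matrix} of $F$ is $R=R(F)=(r_{\xi,i})$, where $\xi$ runs over $\Sigma$ and $r_{\xi,i}$ is the order of $W_i$ at $Z_\xi^+$. We write $r_\xi$ for the row indexed by $\xi$. The matrix is well defined up to permutations and sign changes of its rows and columns.
\end{defn}

For $e\in\Z^\Sigma$, put $E(e)=\sum_\xi e_\xi(Z_\xi^+-Z_\xi^-)$. By \eqref{eq-divY}, the divisor of $W_i$ on $C$ is $x$-vertical and changes sign under $\iota$. Therefore
\begin{equation}\label{eq-divC}
\dv_C\Big(\prod_i W_i^{v_i}\Big)=E(Rv)
\end{equation}
for every finitely supported integer vector $v$.

\section{Lemmas}\label{sec-lemmas}

We first show that $R$ controls the torsion, and then we determine its entries.

\begin{lemma}\label{lem-rank}
The columns of $R$ are linearly independent. In particular, the number $n$ of square members is finite.
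\end{lemma}

\begin{proof}
Suppose that $Rv=0$. By \eqref{eq-divC}, the function $\prod W_i^{v_i}$ lies in $k(t)$, so it is fixed by $\iota$. By \eqref{eq-divY}, this forces $v=0$. The second statement follows because $\Sigma$ is finite.
\end{proof}

\begin{lemma}\label{lem-relations}
Let $u\in L^\times$ have order zero at every mixed valuation. Then $2\dv_C(u/\iota u)=E(Rv)$ for some $v\in\Z^n$.
\end{lemma}

\begin{proof}
The divisor of $u/\iota u$ on $Y$ is $t$-vertical and changes sign under $\iota$, so it equals $\sum v_i(P_i^+-P_i^-)$ for some $v\in\Z^n$. Then $(u/\iota u)^2\prod W_i^{-v_i}$ lies in $k(x)$. It is both fixed and inverted by $\iota$, so it is $\pm1$. Now apply \eqref{eq-divC}.
\end{proof}

\begin{lemma}\label{lem-torsion}
The map $e\mapsto E(e)$ induces a homomorphism $\theta\colon G(F)\to T(F)$. Its kernel is killed by $4$, and its image contains $4T(F)$.
\end{lemma}

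\begin{proof}
The map is well defined by \eqref{eq-divC}. If $E(e)=\dv_C(u)$, then Lemma \ref{lem-relations} gives $4e\in R\Z^n$, which is the claim about the kernel.

By Tsen's theorem the Brauer group of $k(t)$ is trivial, so an element of $T(F)$ is represented by a divisor $D$ of degree zero on $C$. Since $D+\iota D$ is principal, we have $D-\iota D\sim 2D$. The mixed part of $D-\iota D$ is also a divisor on $Y$. It changes sign under $\iota$, so it has degree zero on $Y$. As $Y$ has genus zero, it equals $\dv_Y(h)$ for some $h\in L^\times$. Hence
\[
D_1=D-\iota D-\dv_C(h)
\]
is $x$-vertical, and $D_1\sim 2D$. Write $D_1-\iota D_1=E(e)$, so that $E(e)\sim 4D$. Some positive multiple $ND_1$ is principal, and Lemma \ref{lem-relations} gives $2Ne\in R\Z^n$. Thus $e$ defines an element of $G(F)$, whose image is the class of $4D$.
\end{proof}

\begin{lemma}\label{lem-entries}
Let $\xi$ be a split point, and put $m=m_\xi$.
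\begin{enumerate}
\item For every $i$, we have $|r_{\xi,i}|\leq m$ and $r_{\xi,i}\equiv m\bmod 2$.
\item There is at most one index $i$ with $z_i(\xi)=0$. For every other index, $r_{\xi,i}=\pm m$.
\item For $i\neq j$, we have $\ord_\xi\kappa_{ij}=r_{\xi,i}\,r_{\xi,j}/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(\xi,t)=\lambda(t)^2$, where $\lambda\neq 0$ has degree at most one and $y\equiv\lambda(t)$ at $Z_\xi^+$. The function $x-\xi$ is a uniformizer at $Z_\xi^+$. There, the numerator and the denominator of $W_i$ have non-negative orders with sum $m$. This proves (1).

We have $z_i(\xi)=\pm\lambda(\tau_i)$, which vanishes for at most one $i$. If it does not vanish, then the sum of the numerator and the denominator of $W_i$ reduces to $2\lambda(t)\lambda(\tau_i)\neq 0$. So one of the two has order zero, which proves (2).

For (3), we may assume by symmetry that $z_j(\xi)\neq 0$. Replacing $z_j$ by $-z_j$ changes the sign of both sides, so we may also assume that $z_j(\xi)=\lambda(\tau_j)$. Then the denominator of $W_j$ has order zero, and $r_{\xi,j}=m$. Identify $y$ with the square root of $F$ in $k[[x-\xi,t-\tau_j]]$ whose constant term is $\lambda(\tau_j)$. Then $y\equiv\lambda(t)$ modulo $x-\xi$, so the $(x-\xi)$-adic valuation induces $Z_\xi^+$. Also $y\equiv z_j$ modulo $t-\tau_j$. The product of the numerator and the denominator of $W_i$ is a unit times $(x-\xi)^m$. By unique factorization, $W_i$ is a unit times $(x-\xi)^{r_{\xi,i}}$. Setting $t=\tau_j$, we obtain $\ord_\xi\kappa_{ij}=r_{\xi,i}$.
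\end{proof}

\begin{lemma}\label{lem-orthogonal}
Suppose that $n\geq 3$. Then $F(\xi,t)\neq 0$ for all $\xi\in\PP^1(k)$, and every root of $\delta$ is split. Moreover,
\[
\sum_{\xi\in\Sigma}m_\xi=4M,\qquad\text{and}\qquad \sum_{\xi\in\Sigma}\frac{r_{\xi,i}\,r_{\xi,j}}{m_\xi}=0\quad\text{for } i\neq j.
\]
\end{lemma}

\begin{proof}
If $x-\xi$ divides $F$, then $(x-\xi)^2$ divides each of the squares $F(x,\tau_i)$. By interpolation at three of the $\tau_i$ it divides $F$, which is impossible. Hence, at a root $\xi$ of $\delta$, the quadratic form $F(\xi,t)$ is a non-zero square. This gives the first identity.

The numerator and the denominator of $\kappa_{ij}$ are forms of degree $2M$ with product $\delta\cdot(\tau_i-\tau_j)^2$. Thus the divisor of $\kappa_{ij}$ is supported on $\Sigma$. It has degree zero, and the second identity follows from Lemma \ref{lem-entries}(3).
\end{proof}

\section{Pencils with at most two square members}\label{sec-two}

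By Lemma \ref{lem-rank} and the Smith normal form, the order of $G(F)$ is the greatest common divisor of the $n\times n$ minors of $R$. If $n=0$, then $G(F)$ is trivial. If $n=1$, its order is at most $4M$, by Lemma \ref{lem-entries}(1).

Suppose that $n=2$, and choose independent rows $r_\xi$ and $r_{\xi'}$. By Lemma \ref{lem-entries}(1), their determinant is even, and its absolute value is at most
\[
2m_\xi m_{\xi'}\leq \tfrac12(m_\xi+m_{\xi'})^2\leq 8M^2.
\]
In all three cases $\#G(F)\leq 8M^2$, and the odd part of $G(F)$ has order at most $4M^2$. By Lemma \ref{lem-torsion}, this proves Theorem \ref{thm-main}(3).

Next we verify Table \ref{tab-examples}. In each of the three pencils the greatest common divisor of $a$, $b$ and $c$ is squarefree and $\delta\neq0$, so $F$ is squarefree. In homogeneous coordinates, the value of $\Phi$ at the pair $(\infty,0)$ is $b$.

\begin{itemize}
\item In the first pencil, $\infty$ and $0$ are square members, with $z_1=x(x^g-1)$ and $z_2=x^g+1$. Here $b=x^{2g+1}+x$ and $z_1z_2=x^{2g+1}-x$. So $\delta=4x^{2g+2}$, $\kappa_{12}=x^{-2g}$, and $m_0=m_\infty=2g+2$.
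\item In the second pencil, $\infty$ and $0$ are square members, with $z_1=(x-1)xA$ and $z_2=(x-1)B$. Here $b=(x-1)(x^{2g}+x)$ and $z_1z_2=(x-1)(x^{2g}-x)$. So $\delta=4(x-1)^2x^{2g+1}$, $\kappa_{12}=x^{1-2g}$, and $m_0=m_\infty=2g+1$.
\item In the third pencil, $1$ and $-1$ are square members, with $z_1=z_2=x^N-1$. Here $\Phi(1,-1)=x^{2N}-1$. So $\delta=x^N(x^N-1)^2$, $\kappa_{12}=x^{-N}$, and $m_0=m_\infty=N$.
\end{itemize}

In each case, $F(\xi,t)$ vanishes identically at the roots of $\delta$ other than $0$ and $\infty$. Thus $\Sigma=\{0,\infty\}$, and Lemma \ref{lem-rank} shows that there is no third square member. Since $z_2(0)\neq 0$ and $z_1(\infty)\neq 0$, parts (2) and (3) of Lemma \ref{lem-entries} determine both rows up to sign, and they are as in the table. The first two determinants are $-4(2g^2+2g+1)$ and $-2(4g^2+1)$, and in both matrices the entries have no common odd factor. The last column of the table now follows from Lemma \ref{lem-torsion}.

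\section{The possible numbers of square members}\label{sec-number}

In this section and the next we assume that $n\geq 3$. We choose the coordinate $x$ so that $\infty$ is not a root of the form $\delta z_1\cdots z_n$. By Lemma \ref{lem-orthogonal}, we can also choose the coordinate $t$ so that $a(\xi)\neq 0$ at every root $\xi$ of this form.

\begin{prop}\label{prop-seven}
We have $n\leq 7$. If $n=7$, then $\sum_{\xi\in\Sigma}(m_\xi-1)<M$.
\end{prop}

\begin{proof}
Suppose first that $F=(t-\tau)(f_1(x)t+f_2(x))$ for some $\tau\in k$. By Lemma \ref{lem-orthogonal}, the forms $f_1$ and $f_2$ are coprime, so $-f_2/f_1$ is a map of degree $2M$. Its ramification indices over each $\tau_i$ are even. The Riemann--Hurwitz formula gives $nM\leq 4M-2$, so $n=3$.

Otherwise, the squarefree polynomial $F$ has no factor in common with its partial derivative $F_x$. Hence their resultant $\rho(x)$, taken as quadratic polynomials in $t$, is non-zero. Its degree is at most $8M-2$. Let $\xi$ be a root of $\delta z_1\cdots z_n$, and put $m=\ord_\xi\delta$. We claim that
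\begin{equation}\label{eq-resultant}
\ord_\xi\rho\geq\max(m-1,0)+\sum_i\ord_\xi z_i.
\end{equation}

Write $F=a(t-t_+)(t-t_-)$, where $t_\pm$ are non-constant Puiseux series in $x-\xi$, integral because $a(\xi)\neq 0$. Differentiating $F(x,t_\pm)=0$ gives $F_x(x,t_\pm)=\mp2\sqrt{\delta}\,t_\pm'$. Therefore
\[
\rho=a^2F_x(x,t_+)F_x(x,t_-)=-4a^2\delta\,t_+'t_-'.
\]
If $e_\pm=\ord_\xi(t_\pm-t_\pm(\xi))$, then $\ord_\xi\rho=m+e_++e_--2$.

If $m=0$, then $t_+(\xi)\neq t_-(\xi)$, and $e_\pm$ are positive integers. The form $z_i$ vanishes at $\xi$ only when $\tau_i=t_\pm(\xi)$ for one of the two signs. In that case $e_\pm=2\ord_\xi z_i$, so $e_\pm-1\geq\ord_\xi z_i$. This gives \eqref{eq-resultant}.

If $m\geq 1$, then $t_+(\xi)=t_-(\xi)$. Call this value $\tau$. Now $e_++e_-=\ord_\xi F(x,\tau)\geq 1$. The form $z_i$ vanishes at $\xi$ only when $\tau_i=\tau$, and then $e_++e_-=2\ord_\xi z_i\geq 1+\ord_\xi z_i$. Again \eqref{eq-resultant} follows.

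Summing \eqref{eq-resultant} over $\xi$, we obtain
\[
\sum_{\xi\in\Sigma}(m_\xi-1)+nM\leq 8M-2,
\]
which implies both assertions.
\end{proof}

Theorem \ref{thm-matrix} follows from Lemmas \ref{lem-rank} and \ref{lem-torsion} and Proposition \ref{prop-seven}.

\section{Pencils with at least three square members}\label{sec-many}

We say that a split point $\xi$, or the row $r_\xi$, is \emph{light} if $m_\xi\leq 64$, and \emph{heavy} otherwise. Let $d$ be the codimension in $\R^n$ of the span of the light rows. Our goal is to show that $d\leq 2$.

Let $s$ be the number of heavy points, and let $\mu$ be the sum of their multiplicities $m_\xi$. Note that $s\leq\mu/65$.

\begin{lemma}\label{lem-trace}
We have $d\leq 1+(n-1)\dfrac{\mu}{4M}$.
\end{lemma}

\begin{proof}
Put $\sigma=4M-\mu$, the sum of the multiplicities of the light points. If $\mu=0$, then $d=0$ by Lemma \ref{lem-rank}, and if $\sigma=0$ the claim is that $d\leq n$. So we may assume that $\mu,\sigma>0$.

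The quadratic form $q(v)=\sum_{\xi}(r_\xi\cdot v)^2/m_\xi$ on $\R^n$ is positive definite by Lemma \ref{lem-rank}, and diagonal by Lemma \ref{lem-orthogonal}. Write $q=q_H+q_L$, the sums over the heavy and the light points. Let $H_i$ and $L_i$ be the values of $q_H$ and $q_L$ at the $i$-th standard basis vector.

The form $q_H$ is positive semidefinite, and it agrees with $q$ on the $d$-dimensional subspace annihilated by the light rows. Hence its trace with respect to $q$ is at least $d$. Computing this trace in the standard basis, and using $H_i\leq\mu$, we find
\[
d\leq\sum_{i=1}^n\frac{H_i}{H_i+L_i}\leq\sum_{i=1}^n\frac{\mu}{\mu+L_i}.
\]
Let $\sigma_i$ be the sum of the $m_\xi$ over the light points at which $z_i$ vanishes. By Lemma \ref{lem-entries}(2), we have $L_i\geq\sigma-\sigma_i$ and $\sum\sigma_i\leq\sigma$. The function $w\mapsto\mu/(4M-w)$ is convex on $[0,\sigma]$, with values $\mu/4M$ and $1$ at the endpoints. Therefore
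\[
\frac{\mu}{\mu+L_i}\leq\frac{\mu}{4M-\sigma_i}\leq\frac{\mu}{4M}+\frac{\sigma_i}{\sigma}\Big(1-\frac{\mu}{4M}\Big).
\]
The lemma follows on summing over $i$.
\end{proof}

By Table \ref{tab-bounds}, we have $d\leq 2$ whenever $\mu/4M\leq\beta_n$. We consider three cases.

\subsection{Pencils with seven square members}
By Proposition \ref{prop-seven}, we have $\frac{64}{65}\mu\leq\mu-s<M$. Thus $\mu/4M<65/256=\beta_7$, and $d\leq 2$.

\subsection{Pencils with $3\leq n\leq 6$, and linearly independent square roots}
Suppose that $z_1,\ldots,z_n$ are linearly independent over $k$. Their Wronskian $\Omega$ is then a non-zero polynomial of degree at most $nM$. We claim that, for every split point $\xi$,
\begin{equation}\label{eq-wronskian}
\ord_\xi\Omega\geq(n-2)m_\xi-\binom{n}{2}.
\end{equation}

Put $m=m_\xi$. All congruences below are in $k[[x-\xi]]$, modulo $(x-\xi)^m$. Since $a(\xi)\neq0$, we can write $F=\ell(t)^2-\delta/a$, where $\ell(t)=(at+b)/\sqrt{a}$. Hence $z_i^2\equiv\ell(\tau_i)^2$ for all $i$. After renumbering, Lemma \ref{lem-entries}(2) shows that $z_1,\ldots,z_{n-1}$ are units. After changing signs, we then have $z_i\equiv\ell(\tau_i)$ for $i<n$. For $3\leq i\leq n$, define
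\[
w_i=\frac{(\tau_2-\tau_i)z_1+(\tau_i-\tau_1)z_2}{\tau_2-\tau_1}.
\]
As $\ell$ is linear in $t$, we have $w_i\equiv\ell(\tau_i)$. Consequently $z_i-w_i\equiv 0$ for $3\leq i<n$, and $(z_n-w_n)(z_n+w_n)\equiv 0$. The coefficient of $z_2$ in $w_n$ is non-zero, so
\[
z_1,\qquad z_n-w_n,\qquad z_n+w_n,\qquad z_i-w_i\quad(3\leq i<n)
\]
is a basis of the span of the $z_i$. The sum of the orders of these polynomials at $\xi$ is at least $(n-2)m$. Their Wronskian is a non-zero constant multiple of $\Omega$, and each term in its expansion involves $\binom n2$ differentiations. This proves \eqref{eq-wronskian}.

Summing over the heavy points gives $(n-2)\mu-\binom n2 s\leq nM$. Since $s\leq\mu/65$, we conclude that
\[
\frac{\mu}{4M}\leq\frac{65n}{260(n-2)-2n(n-1)}=\beta_n.
\]
Hence $d\leq 2$.

\subsection{Pencils with $3\leq n\leq 6$, and linearly dependent square roots}
Suppose that $\sum c_iz_i=0$, with $c_i\in k$ not all zero. We first show that $F$ is the pullback of a form of bounded degree.

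Let $S\subseteq\PP^{n-1}$ be the set of points $(u_1:\cdots:u_n)$ such that $u_i^2=f(\tau_i)$ for all $i$, for some polynomial $f$ of degree at most two. It is cut out by $n-3$ quadrics, and the coefficients of $f$ define a finite map $S\to\PP^2$. Let $H$ be the hyperplane $\sum c_iu_i=0$. The image of $S\cap H$ in $\PP^2$ lies in the zero locus of
\[
\prod_{\varepsilon\in\{\pm1\}^n}\ \sum_{i=1}^n\varepsilon_ic_i\sqrt{f(\tau_i)},
\]
which is a polynomial in the coefficients of $f$. This polynomial is non-zero. Indeed, the linear forms $f\mapsto f(\tau_i)$ are pairwise non-proportional, so they have distinct square classes and their square roots are linearly independent. Thus $S\cap H$ has dimension at most one.

By Lemma \ref{lem-orthogonal}, the forms $z_i$ have no common zero. They define a non-constant map $\PP^1\to S\cap H$, whose image $\Gamma$ is an irreducible component of $S\cap H$. By B\'ezout's inequality, $\Gamma$ has degree $M_0\leq 2^{n-3}\leq 8$. The map factors through the normalization of $\Gamma$, which is $\PP^1$ by L\"uroth's theorem. So $z_i=z_i^0\circ\varphi$, where $\varphi\colon\PP^1\to\PP^1$ is given by a pair of coprime forms, and the $z_i^0$ are forms of degree $M_0$. By interpolation, $F(x,t)=F^0(\varphi(x),t)$ for a form $F^0$ of bidegree $(2M_0,2)$. Therefore $\delta=\delta^0\circ\varphi$, where $\deg\delta^0\leq 32$, and each $\kappa_{ij}$ is a rational function of $\varphi$.

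Let $\eta$ be a root of $\delta^0$, and let $\xi\in\varphi^{-1}(\eta)$ have ramification index $e$. Then $m_\xi=e\ord_\eta\delta^0\leq 32e$. Fix an index $j$ with $z_j^0(\eta)\neq0$. By Lemma \ref{lem-entries}, up to an overall sign, the row $r_\xi$ has entry $m_\xi$ in position $j$ and entry $\ord_\xi\kappa_{ij}$ in each position $i\neq j$. So $r_\xi$ is $\pm e$ times a vector that depends only on $\eta$. It follows that if some point over $\eta$ has $e\leq 2$, then all the rows over $\eta$ are multiples of a light row.

A fiber of $\varphi$ in which every ramification index is at least $3$ contributes at least $\frac23\deg\varphi$ to the ramification divisor. That divisor has degree $2\deg\varphi-2$, so there are at most two such fibers. Hence the light rows and at most two further rows span the row space of $R$. By Lemma \ref{lem-rank} this space is $\R^n$, and so $d\leq 2$.

\subsection{The order and the rank of the torsion subgroup}
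We have shown that $R$ has $n-2$ linearly independent light rows whenever $n\geq 3$. Their entries are at most $64$ in absolute value, by Lemma \ref{lem-entries}(1). Complete them to a basis with two rows $r_\xi$ and $r_{\xi'}$. Since $m_\xi+m_{\xi'}\leq 4M$ and $n\leq 7$, Hadamard's inequality gives
\[
\#G(F)\leq n^{n/2}\,64^{n-2}\,m_\xi m_{\xi'}\leq 7^{7/2}\cdot 2^{30}\cdot 4M^2<2^{42}M^2.
\]
By Section \ref{sec-two}, this bound also holds when $n\leq 2$. Lemma \ref{lem-torsion} shows that $4T(F)$ is a subquotient of $G(F)$, and part (1) of Theorem \ref{thm-main} follows.

Finally, suppose that $T(F)$ contains $(\Z/N\Z)^3$, and put $N'=N/\gcd(N,4)$. Then $(\Z/N'\Z)^3$ is a subquotient of $G(F)$. Let $d_1\mid d_2\mid\cdots\mid d_n$ be the elementary divisors of $R$, so that $G(F)\cong\bigoplus\Z/d_i\Z$. If $n\leq 2$, then $N'=1$. If $n\geq 3$, then $N'$ divides $d_{n-2}$, which divides every minor of $R$ of size $n-2$. The independent light rows provide a non-zero minor of this size, of absolute value at most $5^{5/2}\cdot 64^5<2^{36}$. Hence $N<2^{38}$, which is part (2). Part (3) and the examples were treated in Section \ref{sec-two}, so Theorem \ref{thm-main} is proved.

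\end{document}
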